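\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\glp}{\mathsf{GLP}}
\newcommand{\Prf}{\mathsf{Proof}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\dm}[1]{\langle #1\rangle}

\begin{document}

\title{M\"unchhausen provability without reflexive induction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Japaridze's logic $\glp$ describes the provable behaviour of a hierarchy of provability predicates. Joosten interpreted its transfinite version by one-M\"unchhausen provability, where a proof at level $\alpha$ may call on a single true consistency statement of lower level, and showed the logic to be sound and complete for this reading.

We give a simpler proof. A Rosser-style fixed point merges two oracles into one, and the half of its verification that is needed under a provability predicate uses no induction hypothesis. Soundness then follows by plain transfinite induction on a single formula. We prove completeness directly as well, without appeal to an earlier completeness theorem.
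\end{abstract}

\section{Introduction}

Solovay \cite{Solovay} identified the modal logic of formal provability, and Japaridze \cite{Japaridze} did the same for a sequence of increasingly strong provability predicates. Beklemishev \cite{BekVeblen} extended Japaridze's logic to a logic $\glp_\Lambda$ with a modality for each ordinal below $\Lambda$, which Fern\'andez-Duque and Joosten \cite{FJ} interpreted by iterating the $\omega$-rule. In \cite{Joosten}, Joosten proposed an interpretation built from provability alone:
\begin{equation}\tag{R}\label{R}
[\alpha]\varphi\ \leftrightarrow\ \Box\varphi\ \vee\ \exists\,\xi{\prec}\alpha\ \exists\psi\ \big(\dm{\xi}\psi\wedge\Box(\dm{\xi}\psi\to\varphi)\big).
\end{equation}
Here $\dm{\xi}$ abbreviates $\neg[\xi]\neg$, and the sentence $\dm{\xi}\psi$ is called an \emph{oracle}. The main result of that paper is that $\glp_\Lambda$ is sound and complete for such predicates \cite[Theorems 5.6 and 6.5]{Joosten}.\footnote{Numbering and comments refer to the arXiv version of August 2019.}

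The difficulty is closure under conjunction: two proofs bring two oracles, and \eqref{R} admits only one. Section 8 of \cite{Joosten} avoids the problem by changing the predicate. For \eqref{R} itself, the only proof we know of is the original one. It establishes four statements simultaneously by \emph{transfinite reflexive induction}, in which the induction hypothesis is also assumed to be provable. Along the way it treats the two lowest levels separately, reasons in fragments of $\glp_\Lambda$, and applies the Friedman--Goldfarb--Harrington (FGH) theorem to extensions of the base theory by an oracle.

We replace all of this by one fixed point. Given oracles $\dm{\beta}\varphi$ and $\dm{\gamma}\psi$ with $\gamma\preceq\beta$, let $\chi$ say:
\begin{quote}
every $\beta$-refutation of $\varphi$, and every $\gamma$-refutation of $\psi$, is preceded by a $\beta$-refutation of me.
\end{quote}
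That $\dm{\beta}\chi$ implies both oracles is provable outright. The induction hypothesis serves only to show that $\dm{\beta}\chi$ is true, so it never has to be provable.

The ingredients have a history. The fixed point is of the FGH kind \cite{Visser}. Joosten \cite{Jumps} used such fixed points to show that provability statements with true arithmetical oracles are closed under disjunction, and ours has the shape of \v Svejdar's supremum of two interpretability degrees \cite{Svejdar,HV}. Verifying one half of such a construction by reflection for proofs of bounded size is familiar from the study of partial conservativity \cite{Lindstrom}; see also \cite{KV}. Our contribution is to apply these devices to the proofs of \eqref{R} themselves, before anything is known about their closure properties.

Completeness is obtained in \cite{Joosten} from a general theorem of \cite{FJ}. That route remains open, but a direct argument is short and we include it. It combines the function-free Solovay sentences of de Jongh, Jumelet and Montagna \cite{dJJM} with the priority that lower modalities have in the proofs of Ignatiev \cite{Ignatiev} and Beklemishev \cite{BekSimple}. The relations between finite consistent sets are modelled on those for the logic $\mathsf J$ \cite{BekKripke}. Becker and Sierra Miranda \cite{BS} likewise embed a syntactically defined tree into arithmetic, for other provability logics.

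\paragraph{Plan of the paper}
Section \ref{sec:prelim} fixes notation, and Section \ref{sec:theories} draws the first consequences of \eqref{R}. Section \ref{sec:sound} proves soundness and Section \ref{sec:complete} proves completeness. Our hypotheses include some that the proofs in \cite{Joosten} use without their being listed in the statements. Section \ref{sec:notes} locates these, and shows that the theorem fails if the one on the ordering is left out.

\section{Preliminaries}\label{sec:prelim}

\subsection{Arithmetic}

Throughout, $T$ is an effectively axiomatised extension of elementary arithmetic, possibly in a richer language such as that of second order arithmetic. Its standard provability predicate is $\Box\varphi:=\exists p\,\Prf(p,\varphi)$, where $\Prf$ is elementary and a proof has only one conclusion. We use provable $\Sigma^0_1$-completeness, the diagonal lemma with parameters and L\"ob's theorem \cite{HP}. We call $T$ \emph{sound} if it holds in a model whose natural numbers are the standard ones.

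Sentences are identified with their codes. Inside $T$, the letters $\varphi,\psi,\chi$ range over sentences. The parameters of a formula that stands under a provability predicate are replaced by their numerals, and we omit the customary dots. The classes $\Sigma^0_n([\cdot])$ and $\Pi^0_n([\cdot])$ are defined by counting $[\alpha]\varphi$ as atomic.

\subsection{Transfinite provability logic}

Let $\Lambda$ be a linear order, in the intended case an ordinal. The logic $\glp_\Lambda$ has a modality $[\alpha]$ for each $\alpha$ in $\Lambda$. Its rules are modus ponens and necessitation, and its axioms are the tautologies and, for $\xi<\alpha$,
\[
\begin{array}{ll}
[\alpha](\varphi\to\psi)\to([\alpha]\varphi\to[\alpha]\psi) & \text{(distributivity)},\\
{[\alpha]}\varphi\to[\alpha][\alpha]\varphi & \text{(transitivity)},\\
{[\alpha]}([\alpha]\varphi\to\varphi)\to[\alpha]\varphi & \text{(L\"ob)},\\
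{[\xi]}\varphi\to[\alpha]\varphi & \text{(monotonicity)},\\
\dm{\xi}\varphi\to[\alpha]\dm{\xi}\varphi & \text{(negative introspection)}.
\end{array}
\]
The first three are assumed for every $\alpha$. An \emph{interpretation} $*$ sends propositional variables to sentences of $T$, commutes with the connectives, and reads $[\alpha]$ as the predicate of \eqref{R}.

\section{Theories and proofs with a single oracle}\label{sec:theories}

\subsection{One-M\"unchhausen theories}

We fix a system of notations for $\Lambda$, ordered by a formula $\prec$. We write $\alpha\prec\Lambda$ for ``$\alpha$ is a notation'', and let $\alpha,\beta,\gamma$ range over notations.

\begin{definition}\label{def:theory}
$T$ is a \emph{$\Lambda$-one-M\"unchhausen theory} if it proves \eqref{R}, for all $\alpha$ and $\varphi$, for some formula $[\alpha]\varphi$, and if the following holds.
\begin{itemize}
\item[(O)] $T$ proves that $\prec$ is a strict linear order on the notations and that
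\[
\xi\prec\zeta\to\Box(\xi\prec\zeta),\qquad \xi\not\prec\zeta\to\Box(\xi\not\prec\zeta).
\]
Moreover $T\vdash\xi\prec\zeta$ whenever $\xi<\zeta$. The case $\zeta=\Lambda$ is included.
\end{itemize}
We say that $T$ has \emph{enough induction} if it proves transfinite induction along $\prec$ for $\Pi^0_1([\cdot])$ formulas and ordinary induction for $\Sigma^0_1([\cdot])$ formulas.
\end{definition}

Condition (O) holds for any of the usual decidable notation systems. In Sections \ref{sec:theories}--\ref{sec:complete}, $T$ is a $\Lambda$-one-M\"unchhausen theory with enough induction.

Monotonicity and negative introspection can be read off from \eqref{R}, the former because $\prec$ is transitive. So can
\begin{equation}\label{eq:weak}
\Box\varphi\to[\alpha]\varphi\qquad\text{and}\qquad[\alpha]\varphi\wedge\Box(\varphi\to\psi)\to[\alpha]\psi .
\end{equation}
All four are provable in $T$ with their variables universally quantified, and we mostly use them without mention.

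\subsection{Proofs with an oracle}

As in \cite[Section 6]{Joosten}, let $\pi(c,\alpha,\varphi)$ be the formula saying that either
\begin{itemize}
\item $c=(0,p)$ and $\Prf(p,\varphi)$, or
\item $c=(1,\xi,\psi,p)$, $\ \xi\prec\alpha$, $\ \Prf(p,\dm{\xi}\psi\to\varphi)$, and $\dm{\xi}\psi$.
\end{itemize}
We then call $c$ an \emph{$\alpha$-proof} of $\varphi$. By \eqref{R}, $T$ proves $[\alpha]\varphi\leftrightarrow\exists c\,\pi(c,\alpha,\varphi)$.

\begin{lemma}\label{lem:proofs}
$T$ proves, for all $c$, $\alpha$ and $\varphi$:
\begin{enumerate}
\item $\Box\big(\pi(c,\alpha,\varphi)\to\varphi\big)$;
\item $\pi(c,\alpha,\varphi)\to[\alpha]\pi(c,\alpha,\varphi)$;
\item $[\alpha]\varphi\to[\alpha][\alpha]\varphi$;
\item $\neg\pi(c,\alpha,\varphi)\to[\alpha]\neg\pi(c,\alpha,\varphi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We reason in $T$ and write $\pi$ for $\pi(c,\alpha,\varphi)$. By (O) and $\Sigma^0_1$-completeness, each condition in the definition of $\pi$, other than the final $\dm{\xi}\psi$, is provable if true and refutable if false. So one of three cases obtains:
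\begin{enumerate}
\item[(a)] $\neg\pi$ and $\Box\neg\pi$;
\item[(b)] $\pi$, $\Box\pi$ and $\Box\varphi$;
\item[(c)] for some $\xi\prec\alpha$ and $\psi$ we have $\Box(\dm{\xi}\psi\to\varphi)$, and $\pi\leftrightarrow\dm{\xi}\psi$ is both true and provable.
\end{enumerate}
Items 1 and 2 are immediate in each case. Item 3 follows from Item 2, since $\Box(\pi\to[\alpha]\varphi)$. For Item 4 only case (c) needs attention. There $\neg\pi$ gives $[\xi]\neg\psi$, so $[\xi][\xi]\neg\psi$ by Item 3, so $[\alpha][\xi]\neg\psi$, and hence $[\alpha]\neg\pi$.
\end{proof}

The statement that we shall prove by transfinite induction is the $\Pi^0_1([\cdot])$ formula
\[
\K(\alpha)\ :=\ \forall\varphi\,\forall\psi\ \big([\alpha]\varphi\wedge[\alpha]\psi\to[\alpha](\varphi\wedge\psi)\big).
\]

\begin{lemma}\label{lem:bounded}
For each formula $A(x)$, possibly with number parameters, $T$ proves
\[
\K(\beta)\wedge\forall\,x{<}n\ [\beta]A(x)\ \to\ [\beta]\,\forall\,x{<}n\ A(x).
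\]
The same holds for $\Box$ in place of $[\beta]$, without the premise $\K(\beta)$.
\end{lemma}

\begin{proof}
Show $[\beta]\,\forall\,x{<}m\,A(x)$ by ordinary induction on $m\le n$, adding one conjunct at each step. The proof for $\Box$ is the same.
\end{proof}

\section{Arithmetical soundness}\label{sec:sound}

We first merge two oracles into one. Put
\[
\delta(x)\ :=\ \pi(x,\beta,\neg\varphi)\vee\pi(x,\gamma,\neg\psi),
\]
and use the diagonal lemma to find $\chi=\chi(\beta,\gamma,\varphi,\psi)$ such that $T$ proves, for all values of the four parameters,
\begin{equation}\label{eq:fix}
\chi\ \leftrightarrow\ \forall x\,\big(\delta(x)\to\exists\,y{<}x\ \pi(y,\beta,\neg\chi)\big).
\end{equation}

\begin{lemma}\label{lem:merge}
$T$ proves, for all $\gamma\preceq\beta$ and all $\varphi$ and $\psi$:
\begin{enumerate}
\item $\dm{\beta}\chi\to\dm{\beta}\varphi\wedge\dm{\gamma}\psi$;
\item $\K(\beta)\wedge\dm{\beta}\varphi\wedge\dm{\gamma}\psi\to\dm{\beta}\chi$.
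\end{enumerate}
\end{lemma}

\begin{proof}
We reason in $T$.

{\bf Item 1.} Suppose $[\beta]\neg\varphi$ or $[\gamma]\neg\psi$, and fix $x$ with $\delta(x)$. Then $[\beta]\delta(x)$ by Lemma \ref{lem:proofs}.2 and monotonicity. Lemma \ref{lem:proofs}.1 and Lemma \ref{lem:bounded} for $\Box$ give
\[
\Box\,\forall\,y{<}x\ \big(\pi(y,\beta,\neg\chi)\to\neg\chi\big).
\]
With \eqref{eq:fix} this yields $\Box(\delta(x)\wedge\chi\to\neg\chi)$, that is, $\Box(\delta(x)\to\neg\chi)$. Hence $[\beta]\neg\chi$ by \eqref{eq:weak}.

{\bf Item 2.} Assume the antecedent, and suppose that $\pi(y,\beta,\neg\chi)$ for some $y$. No $x$ satisfies $\delta(x)$, so $[\beta]\neg\delta(x)$ for every $x$, by Lemma \ref{lem:proofs}.4, monotonicity and $\K(\beta)$. Lemmas \ref{lem:bounded} and \ref{lem:proofs}.2 now give
\[
[\beta]\,\forall\,x{\le}y\ \neg\delta(x)\qquad\text{and}\qquad[\beta]\,\pi(y,\beta,\neg\chi).
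\]
By \eqref{eq:fix}, the two statements under $[\beta]$ together provably imply $\chi$. So $\K(\beta)$ gives $[\beta]\chi$. Since also $[\beta]\neg\chi$, it gives $[\beta]\bot$, which contradicts $\dm{\beta}\varphi$.
\end{proof}

\begin{theorem}[Soundness]\label{thm:sound}
Let $T$ be a $\Lambda$-one-M\"unchhausen theory with enough induction. Then $T$ proves, for all $\alpha$, $\varphi$ and $\psi$:
\begin{enumerate}
\item $[\alpha]\varphi\wedge[\alpha]\psi\leftrightarrow[\alpha](\varphi\wedge\psi)$;
\item $[\alpha](\varphi\to\psi)\to([\alpha]\varphi\to[\alpha]\psi)$;
\item $[\alpha]\varphi\vee[\alpha]\psi\leftrightarrow[\alpha]\theta$, where $\theta:=\neg\chi(\alpha,\alpha,\neg\varphi,\neg\psi)$;
\item $[\alpha]\varphi\to[\alpha][\alpha]\varphi$;
\item $[\alpha]([\alpha]\varphi\to\varphi)\to[\alpha]\varphi$.
\end{enumerate}
All axioms and rules of $\glp_\Lambda$ are sound for $T$, and $T$ proves this. In particular, $\glp_\Lambda\vdash\varphi$ implies $T\vdash\varphi^*$ for every interpretation $*$.
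\end{theorem}

\begin{proof}
{\bf Item 1.} The implication from right to left follows from \eqref{eq:weak}. For the other, we reason in $T$ and prove $\K(\alpha)$ by transfinite induction. Suppose $[\alpha]\varphi$ and $[\alpha]\psi$. If $\Box\varphi$ or $\Box\psi$, then \eqref{eq:weak} suffices. Otherwise there are true oracles $\dm{\beta}\varphi'$ and $\dm{\gamma}\psi'$, with $\beta,\gamma\prec\alpha$, which provably imply $\varphi$ and $\psi$ respectively. By symmetry we may assume $\gamma\preceq\beta$. Let $\chi:=\chi(\beta,\gamma,\varphi',\psi')$.

The induction hypothesis $\K(\beta)$ and Lemma \ref{lem:merge}.2 show that $\dm{\beta}\chi$ is true. Lemma \ref{lem:merge}.1 is a theorem of $T$, and $\Box(\gamma\preceq\beta)$ holds by (O), so
\[
\Box\big(\dm{\beta}\chi\to\dm{\beta}\varphi'\wedge\dm{\gamma}\psi'\big).
\]
Thus $\Box(\dm{\beta}\chi\to\varphi\wedge\psi)$, and $[\alpha](\varphi\wedge\psi)$ follows by \eqref{R}.

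{\bf Items 2--4.} Item 2 follows from Item 1 and \eqref{eq:weak}. Item 3 is Lemma \ref{lem:merge} with $\beta=\gamma=\alpha$, now that $\K(\alpha)$ is known. Item 4 is Lemma \ref{lem:proofs}.3.

{\bf Item 5.} We reduce this to L\"ob's theorem for $\Box$, as is done in \cite{FJ}. Let $A$ be the universal closure of Item 5. Reason in $T+\Box A$ and assume $[\alpha]([\alpha]\varphi\to\varphi)$. Item 4 gives $[\alpha][\alpha]([\alpha]\varphi\to\varphi)$, so $[\alpha][\alpha]\varphi$ by $\Box A$ and \eqref{eq:weak}. Item 2 and the assumption give $[\alpha]\varphi$. Thus $T\vdash\Box A\to A$, and so $T\vdash A$.

The two remaining axioms were noted in Section \ref{sec:theories}. Necessitation is sound because $\Box\varphi$ implies $\Box\Box\varphi$ and hence $\Box[\alpha]\varphi$. An induction on derivations, which can also be carried out in $T$, finishes the proof.
\end{proof}

\section{Arithmetical completeness}\label{sec:complete}

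In this section $\Lambda$ is computable, in the sense that $\prec$ is $\Delta^0_1$ in $T$.

\begin{theorem}[Completeness]\label{thm:complete}
Let $\Lambda$ be a computable linear order and $T$ a sound $\Lambda$-one-M\"unchhausen theory with enough induction. Then
\[
\glp_\Lambda\vdash\varphi\quad\Longleftrightarrow\quad T\vdash\varphi^*\text{ for every interpretation }*.
\]
\end{theorem}

In \cite{Joosten} it is also asserted that $[\alpha]\varphi$ is a \emph{uniform provability predicate}. For our $\pi$, this amounts to the provability of $\Sigma^0_1(\pi)$ induction, $\Box\varphi\to[\alpha]\varphi$, distributivity, monotonicity of $\pi$ in $\alpha$, Items 2 and 4 of Lemma \ref{lem:proofs}, and negative introspection. The first holds because $\pi$ is $\Delta^0_1([\cdot])$, monotonicity of $\pi$ is the transitivity of $\prec$, and the rest has been shown. For $T\supseteq\mathrm{RCA}_0$ one could therefore finish as in \cite{Joosten}, by quoting \cite{FJ}. We give a direct proof instead.

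\subsection{A finite tree}

Suppose $\glp_\Lambda\nvdash\varphi$. Let $\alpha_0<\dots<\alpha_{n-1}$, with $n\ge1$, include the modalities of $\varphi$. From now on we write $k$ for $\alpha_k$, both in modal formulas and in $T$.

Let $\Gamma$ be the set of those $\psi$ for which some $[k]\psi$ is a subformula of $\varphi$. Let $\Phi$ consist of the subformulas of $\varphi$ and all $[k]\psi$ with $\psi\in\Gamma$ and $k<n$. A \emph{type} is a set $s\subseteq\Phi$ such that
\[
\hat s\ :=\ \bigwedge s\ \wedge\bigwedge_{\psi\in\Phi\setminus s}\neg\psi
\]
is consistent in $\glp_\Lambda$. Put $s_k:=\{\psi\in\Gamma:[k]\psi\in s\}$. By monotonicity, $s_0\subseteq s_1\subseteq\cdots$. For types $s$ and $t$ define
\[
s\to_k t\quad:\Longleftrightarrow\quad s_j=t_j\text{ for all }j<k,\quad s_k\subsetneq t_k,\quad\text{and}\quad s_k\subseteq t .
\]

\begin{lemma}\label{lem:exist}
If $\psi\in\Gamma\setminus s_k$, then there is a type $t$ with $s\to_k t$ and $\psi\notin t$.
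\end{lemma}

\begin{proof}
Let $A$ be the conjunction of all $\theta\wedge[k]\theta$ with $\theta\in s_k$, and of all conjuncts of $\hat s$ of the form $[j]\theta$ or $\neg[j]\theta$ with $j<k$. Transitivity, monotonicity and negative introspection give $\glp_\Lambda\vdash\hat s\to[k]A$. If $A\to([k]\psi\to\psi)$ were derivable, L\"ob's axiom would give $\hat s\to[k]\psi$, contrary to $\psi\notin s_k$. So $A\wedge[k]\psi\wedge\neg\psi$ is consistent, and any type $t$ with $\hat t$ consistent with it will do.
\end{proof}

Fix a type $t^0$ with $\varphi\notin t^0$. Our tree consists of the empty sequence $\varepsilon$ and all sequences
\[
w=\big((k_0,t^0),\dots,(k_m,t^m)\big)\quad\text{with}\quad 0=k_0\le\dots\le k_m<n\quad\text{and}\quad t^{i-1}\to_{k_i}t^i,
\]
ordered by the initial segment relation $\sqsubseteq$. We call $\ell(w):=k_m$ the \emph{level} of $w$ and put $t(w):=t^m$. The tree is finite, since a path has at most $|\Gamma|$ steps $\to_k$ for each $k$.

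\subsection{Solovay sentences}

By simultaneous diagonalisation we choose pairwise distinct sentences $S_w$ such that
\[
T\vdash\ S_w\ \leftrightarrow\ E_w\wedge\bigwedge_{v\text{ child of }w}\neg B_v ,
\qquad\text{where}\quad
B_v:=[\ell(v)]\neg S_v,\quad E_w:=\bigwedge_{\varepsilon\neq v\sqsubseteq w}F_v ,
\]
and, with $v'$ ranging over the siblings of $v$,
\[
F_v:=\bigwedge_{\ell(v')<\ell(v)}\neg B_{v'}\ \wedge\ \exists c\,\Big(\pi(c,\ell(v),\neg S_v)\wedge\forall\,d{<}c\bigwedge_{\ell(v')=\ell(v)}\neg\pi(d,\ell(v),\neg S_{v'})\Big).
\]
Thus $F_v$ says that $S_v$ is the first among its siblings to be refuted, comparing levels first and proofs second. Note that $F_v$ implies $B_v$.

\begin{lemma}\label{lem:solovay}
The following are provable in $T$.
\begin{enumerate}
\item $E_w$ is the exclusive disjunction of $S_w$ and the $E_v$ for the children $v$ of $w$. Consequently, it is the exclusive disjunction of the $S_z$ with $z\sqsupseteq w$.
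\item $E_w\to[j](E_w\wedge\neg S_w)$, for $w\ne\varepsilon$ and $j\ge\ell(w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf Item 1.} If $B_v$ holds for some child $v$ of $w$, then $F_v$ holds for exactly one child: take the least level at which a child is refuted, and then the least such refutation. The latter exists by the least number principle for $\Sigma^0_1([\cdot])$ formulas, and it has only one conclusion. The second claim follows by induction from the leaves.

{\bf Item 2.} Assume $E_w$ and let $\varepsilon\neq v\sqsubseteq w$, so that $\ell(v)\le j$. The conjuncts $\neg B_{v'}$ of $F_v$ are $j$-provable by negative introspection. Its last conjunct is $j$-provable by Lemmas \ref{lem:proofs}.2, \ref{lem:proofs}.4 and \ref{lem:bounded}. Also, $B_w$ gives $[j]\neg S_w$. Now use closure under conjunction.
\end{proof}

Define $p^*:=\bigvee\{S_w: w\ne\varepsilon,\ p\in t(w)\}$ for each propositional variable $p$.

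\begin{lemma}\label{lem:truth}
Let $w\neq\varepsilon$ and $\psi\in\Phi$. Then $T\vdash S_w\to\psi^*$ if $\psi\in t(w)$, and $T\vdash S_w\to\neg\psi^*$ otherwise.
\end{lemma}

\begin{proof}
We use induction on the formula. Variables are handled by Lemma \ref{lem:solovay}.1, and the connectives are immediate. Consider $[j]\psi$. Let $u$ be the longest nonempty initial segment of $w$ of level at most $j$. The steps from $u$ to $w$ have level above $j$, so $t(u)_j=t(w)_j$. Moreover,
\begin{equation}\label{eq:u}
T\vdash\ S_w\to E_u\wedge\bigwedge\{\neg B_v: v\text{ child of }u,\ \ell(v)\le j\}.
\end{equation}
For $u=w$ this follows from the definition of $S_w$. Otherwise it follows from the conjunct $F_{u'}$ of $E_w$, where $u'$ is the child of $u$ on the path to $w$.

Suppose $[j]\psi\notin t(w)$. By Lemma \ref{lem:exist}, $u$ has a child $v$ of level $j$ with $\psi\notin t(v)$. By \eqref{eq:u}, $S_w$ implies $\dm{j}S_v$, and the induction hypothesis gives $T\vdash S_v\to\neg\psi^*$. So $S_w$ implies $\neg[j]\psi^*$.

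Suppose $[j]\psi\in t(w)$. Let $Z$ be the set of nodes $z$ such that $z\sqsupseteq v$ for some child $v$ of $u$ with $\ell(v)\ge j$. A step $s\to_k t$ with $\psi\in s_k$ leads to $\psi\in t$ and to $\psi\in t_{k'}$ for all $k'\ge k$. Since $\psi\in t(u)_j$ and levels never decrease, $\psi\in t(z)$ for all $z\in Z$. So $T\vdash\bigvee_{z\in Z}S_z\to\psi^*$ by the induction hypothesis.

Now reason in $T+S_w$. From \eqref{eq:u} we get $[j](E_u\wedge\neg S_u)$ by Lemma \ref{lem:solovay}.2. We also get $[j]\neg B_v$, and hence $[j]\neg E_v$, for the children $v$ of $u$ with $\ell(v)<j$, by negative introspection. Lemma \ref{lem:solovay}.1 yields $[j]\bigvee_{z\in Z}S_z$, whence $[j]\psi^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:complete}]
One direction is Theorem \ref{thm:sound}. For the other, take $\varphi$ and $*$ as above. As $T$ is sound and $E_\varepsilon$ is $\top$, some $S_w$ is true. If $w\ne\varepsilon$, then $B_w$ is true, so by \eqref{R} the sentence $\neg S_w$ follows in $T$ from a true sentence. This is impossible. Hence $S_\varepsilon$ is true, and $B_v$ is false for the unique child $v$ of $\varepsilon$. In particular $T\nvdash\neg S_v$. Since $T\vdash S_v\to\neg\varphi^*$ by Lemma \ref{lem:truth}, we conclude that $T\nvdash\varphi^*$.
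\end{proof}

\section{Some notes on the hypotheses}\label{sec:notes}

Nothing in this section is needed for the proofs above. We compare Definition \ref{def:theory} with the hypotheses of \cite{Joosten}.

\subsection{Induction}

Theorem 5.6 of \cite{Joosten} assumes transfinite $\Pi^0_2([\cdot])$ induction. This is understood there to cover ordinary induction, since the proof infers $\Sigma^0_1$-collection from it. It therefore implies what we have called enough induction. Theorem 6.5 of \cite{Joosten} does not repeat the transfinite induction hypothesis, but inherits it by invoking Theorem 5.6.

In our proof of closure under conjunction, the only result of Section \ref{sec:sound} used under a box is Lemma \ref{lem:merge}.1, for which plain $\Sigma^0_1$ induction suffices. So if $T\supseteq\mathrm I\Sigma^0_1$ satisfies only \eqref{R} and (O), then $T$ together with enough induction still proves distributivity for the predicate of $T$. The object theory and the metatheory need not agree for this.

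\subsection{The ordering}

We have not used the least element or the discreteness required in \cite[Definition 3.1]{Joosten}. On the other hand, that definition does not list linearity, and in place of the implications displayed in (O) it has
\begin{equation}\label{eq:weakorder}
T\vdash\xi\prec\zeta\to[\zeta](\xi\prec\zeta).
\end{equation}
The proofs in \cite{Joosten} do use more. Its Lemma 2.6 takes $\prec$ to be a well-order in $T$, and for $\beta\prec\alpha$ it passes from $\Box\,\forall\,\gamma{\prec}\alpha\,\varphi(\gamma)$ to $\Box\,\forall\,\gamma{\prec}\beta\,\varphi(\gamma)$, which relies on $\Box(\beta\prec\alpha)$. For a decidable set of notations, the negative implication in (O) then follows by trichotomy. Some such strengthening of \eqref{eq:weakorder} is unavoidable.

\begin{proposition}
If the implications displayed in {\rm(O)} are replaced by \eqref{eq:weakorder}, then Theorem \ref{thm:sound} fails, even for $\Lambda=\omega$ and a sound theory with full induction.
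\end{proposition}

\begin{proof}
Add to the language of arithmetic a propositional constant $L$ and a binary predicate symbol for $[\alpha]\varphi$. The notations are $0\prec1\prec2\prec\cdots$ and, in case $L$ holds, one further notation $a$ below all of these. Let $T$ consist of Peano arithmetic with induction for the whole language, the axiom $\neg L\to\forall\varphi\,[a]\varphi$, and \eqref{R}, which is obtained by diagonalisation since it mentions $\Box$. By recursion along $\prec$, making $L$ true or false yields standard models $N^+$ and $N^-$ of $T$. We regard $N^-$ as the intended one.

Clearly $T$ proves that $\prec$ is a discrete linear order with a least element, and it proves transfinite induction. It also proves $\dm{a}\psi\to L$. If $L$ holds, then $[a]$ is $\Box$, so either $\Box\bot$ or $\dm{a}\top$. In both cases $[\zeta]L$ for all $\zeta\succ a$. This gives \eqref{eq:weakorder}.

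In $N^+$ we thus have $[1]L$. Whatever is $0$-provable in $N^+$ is true there, so we also have $\dm{0}\top$ and hence $[1]\dm{0}\top$. We show that $[1](L\wedge\dm{0}\top)$ fails in $N^+$. As $L$ is false in $N^-$, we have $T\nvdash L$, so an oracle is needed.

If an oracle $\dm{0}\psi$ holds in $N^+$, then $T+\psi$ is consistent. So the oracle holds in $N^-$ too, and it does not provably imply $L$.

An oracle $o=\dm{a}\psi$ provably implies $a\prec0$, so \eqref{R} gives $T\vdash o\wedge\dm{0}\top\to\neg\Box\neg o$. If $T\vdash o\to\dm{0}\top$, then $T\vdash\neg o$ by L\"ob's theorem, and $o$ fails in $N^+$.
\end{proof}

\end{document}
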